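\documentclass[11pt, letterpaper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Fractional $Q$-Curvature and Nonlocal Mean Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer the question of Chang and Gonz\'alez on how the fractional curvature $Q_\gamma$ of scattering theory is related to nonlocal mean curvature. On the boundary of a Euclidean domain the two agree up to an explicit factor and a quadratic error, and on convex domains they are pointwise comparable. On a conformal infinity, $Q_\gamma$ plays the role of scalar curvature for the nonlocal perimeter.
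\end{abstract}

\section{Introduction}

Two notions of curvature of fractional order have been developed side by side during the last fifteen years. The first is the nonlocal mean curvature $H_{2\gamma}$, $\gamma\in(0,\frac12)$, of Caffarelli-Roquejoffre-Savin \cite{CRS} (see also \cite{CV}), which is the first variation of the fractional perimeter. The second is the curvature $Q_\gamma=P_\gamma1$ of the conformally covariant operators of Graham-Zworski \cite{GZ}, which is the subject of the fractional Yamabe problem (\cite{GQ}, \cite{CaseChang}). Chang and Gonz\'alez \cite{CG} identified $P_\gamma$ with a Dirichlet-to-Neumann operator of the type introduced in \cite{CS}. They defined it on the boundary of any compact manifold by means of the singular Yamabe metric, and found the classical mean curvature at $\gamma=\frac12$. They then asked for the relationship between $Q_\gamma$ and nonlocal mean curvature.

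Their construction was taken further in \cite{Gsurvey} and \cite{CMY}, and $\int Q_\gamma$ was interpreted as a renormalized weighted volume in \cite{Gvolume}. To our knowledge, however, the only link known between the two curvatures is their common limit at $\gamma=\frac12$. The difficulty is that $H_{2\gamma}$ is an explicit integral, while $Q_\gamma$ is reached by solving a nonlinear equation and then a scattering problem. Here we answer the question for every $\gamma\in(0,\frac12)$ and every boundary dimension $n\ge2$.\\

Section 2 collects the definitions and the facts we need about the singular Yamabe metric.

In section 3 we consider the boundary of a domain in $\R^{n+1}$. We show in theorem \ref{thm-identity} that
$$Q_\gamma=c_{n,\gamma}H_{2\gamma}+\mbox{quadratic terms},$$
where
\begin{equation}\label{constant}
c_{n,\gamma}=\frac{4^{\gamma-1}(1-4\gamma^2)\,\Gamma(\frac{n+1}2)\,\Gamma(\frac{n+1}2+\gamma)\,\Gamma(\frac{n+1}2-\gamma)}
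{n\,\pi^{\frac{n-1}2}\,\Gamma(\frac n2)\,\Gamma(\frac n2-\gamma)\,\Gamma(1-\gamma)}.
\end{equation}
As a consequence (theorem \ref{thm-holder}), the difference $Q_\gamma-c_{n,\gamma}H_{2\gamma}$ is bounded in terms of the $C^{1,\alpha}$ character of the boundary as soon as $\alpha>\gamma$, provided we stay away from the poles of the scattering operator. Neither curvature admits such a bound for $\alpha\le2\gamma$.

Section 4 contains a global result, with no smallness assumption and no dependence on the regularity of the boundary. At every boundary point of every bounded smooth convex domain,
$$C^{-1}H_{2\gamma}\le Q_\gamma\le CH_{2\gamma},$$
where $C$ depends only on $n$ and $\gamma$ (theorem \ref{thm-convex}). This fails for mean convex domains.

In section 5 we take up the related proposal in \cite{CG} of studying nonlocal mean curvature on manifolds. The kernel of $P_\gamma$ defines a perimeter for subsets of a conformal infinity. We prove that $-Q_\gamma$ is the first correction to the nonlocal mean curvature of small geodesic spheres (theorem \ref{thm-spheres}). Likewise $-\max Q_\gamma$ gives the first correction to the isoperimetric profile, and small isoperimetric regions concentrate at the maxima of $Q_\gamma$ (theorem \ref{thm-profile}). For the classical perimeter, the last two are properties of the scalar curvature (Druet \cite{Druet}, Nardulli \cite{Nardulli}). The closest nonlocal result is due to Malchiodi-Novaga-Pagliardini \cite{MNP}, who found a potential with a similar role for the relative perimeter of a Euclidean domain. A different perimeter on manifolds, built from the heat kernel, is studied in \cite{CFS} and \cite{Moy}.\\

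We do not know whether the condition $\alpha>\gamma$ in theorem \ref{thm-holder} is optimal. We also leave open the analogue of Alexandrov's theorem. A bounded smooth domain with constant $H_{2\gamma}$ is a ball (\cite{CFSW}, \cite{CFMN}), and it would be interesting to decide whether the same holds for $Q_\gamma$.

\section{Background}

Throughout, $n\ge2$, $\gamma\in(0,\frac12)$, and
$$N=n+1,\qquad s=\tfrac n2+\gamma,\qquad a=1-2\gamma,\qquad b=1+2\gamma.$$

Let $(X^{n+1},g^+)$ be asymptotically hyperbolic with boundary $M$. Let $\rho$ be a defining function, and let $\hat g$ be the metric induced by $\rho^2g^+$ on $M$. We always assume that $s(n-s)$ is not an $L^2$ eigenvalue of $-\Delta_{g^+}$. Then for each $f\in C^\infty(M)$ there is a unique solution of
\begin{equation}\label{scattering}
-\Delta_{g^+}u-s(n-s)u=0,\qquad u=\rho^{n-s}F+\rho^sG,\qquad F|_M=f,
\end{equation}
and one sets
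$$P_\gamma f=d_\gamma G|_M,\qquad Q_\gamma=P_\gamma1,\qquad d_\gamma=-4^\gamma\frac{\Gamma(1+\gamma)}{\Gamma(1-\gamma)}.$$
When the compactification is smooth, $P_\gamma$ is a self-adjoint classical pseudo-differential operator with principal symbol $|\xi|_{\hat g}^{2\gamma}$ (see \cite{GZ}).\\

Now let $\Omega\subset\R^N$ be a bounded smooth domain, with boundary $M$ and outer unit normal $\nu$. By Loewner-Nirenberg \cite{LN} there is a unique complete metric $g^+=\rho^{-2}|dz|^2$ on $\Omega$ with scalar curvature $-n(n+1)$. The function $\rho$ belongs to $C^\infty(\Omega)\cap C^3(\bar\Omega)$, and $\rho=0$, $\nabla\rho=-\nu$ on $M$ (\cite{Mazzeo}, \cite{ACF}). Its equation is $\rho\Delta\rho=\frac N2(|\nabla\rho|^2-1)$, which we write as
\begin{equation}\label{LN}
\Delta\rho=-N\kappa,\qquad|\nabla\rho|^2=1-2\kappa\rho.
\end{equation}
This defines $\kappa\in C^1(\bar\Omega)$. On $M$ it is the average of the principal curvatures, positive for a ball. Another form of the equation is
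\begin{equation}\label{semilinear}
\Delta w=\tfrac{n^2-1}4\,w^{\frac{n+3}{n-1}},\qquad w=\rho^{-\frac{n-1}2}.
\end{equation}
By the comparison principle for \eqref{semilinear}, $\rho$ increases with the domain. We will compare it with the functions
\begin{equation}\label{barriers}
q_\pm(z)=\frac{z_N\pm\eps\,(t+|z|^2/t)}{\sqrt{1-4\eps^2}},\qquad t>0,\quad0<\eps<\tfrac12,
\end{equation}
which solve the same equation as $\rho$. If the ball $\{q_->0\}$ lies in $\Omega$ then $\rho\ge q_-$, and if $\Omega\subset\{q_+>0\}$ then $\rho\le q_+$.

Following \cite[section 5]{CG}, we define $Q_\gamma$ on $M$ by means of this $g^+$. The expansion \eqref{scattering} then holds with $F,G\in C^1(\bar\Omega)$; see \cite{CMY} for a detailed treatment. Take $f=1$ and put $U=\rho^{s-n}u$. By \cite[lemma 4.1]{CG} and \eqref{LN},
\begin{equation}\label{extension}
\mathcal LU:=-\divergence(\rho^a\nabla U)+EU=0,\qquad E=a(n-s)\,\kappa\,\rho^{-2\gamma},\qquad U|_M=1.
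\end{equation}
Indeed, for any function $h$,
\begin{equation}\label{conjugation}
\big(-\Delta_{g^+}-s(n-s)\big)(\rho^{n-s}h)=\rho^{s+1}\mathcal Lh.
\end{equation}
We will work with
$$V=1-U,\qquad W=\rho^{-2\gamma}V.$$
Since $W=-G+(1-F)\rho^{-2\gamma}$, we have
\begin{equation}\label{W-boundary}
W\in C(\bar\Omega),\qquad|\nabla W|=O(\rho^{-2\gamma}),\qquad Q_\gamma=|d_\gamma|\,W|_M.
\end{equation}

The nonlocal mean curvature of $M$ at $x$ is
\begin{equation}\label{H}
H_{2\gamma}(x)=\mathrm{p.v.}\int_{\R^N}\frac{\chi_{\R^N\setminus\Omega}(z)-\chi_\Omega(z)}{|z-x|^{N+2\gamma}}\,dz
=\frac1\gamma\int_M\frac{(z-x)\cdot\nu(z)}{|z-x|^{N+2\gamma}}\,d\sigma(z).
\end{equation}
Note that $N+2\gamma=2s+1$. We end with a standard Bochner argument (compare \cite{Lee}).

\begin{lemma}\label{lemma-mean-convex}
If $\Omega$ is mean convex, then $\kappa\ge0$, $|\nabla\rho|\le1$, the spectrum of $-\Delta_{g^+}$ lies in $[\frac{n^2}4,\infty)$, and $0\le V\le1$. In particular $Q_\gamma$ is defined and nonnegative.
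\end{lemma}

\begin{proof}
Taking the Laplacian of the second equation in \eqref{LN} gives
$$\rho\Delta\kappa-(N-2)\nabla\rho\cdot\nabla\kappa=N\kappa^2-|D^2\rho|^2\le0.$$
Hence $\kappa\ge\min_M\kappa\ge0$, and so $|\nabla\rho|\le1$. The identity \eqref{conjugation} is also valid for $\gamma=0$. With $h=1$ it shows that $\rho^{n/2}$ is a positive supersolution of $-\Delta_{g^+}-\frac{n^2}4$, which bounds the spectrum from below. Finally $E\ge0$, so $0\le U\le1$ by the maximum principle.
\end{proof}

\section{The two curvatures on a Euclidean domain}

Fix $x\in M$. In this section and the next we choose coordinates with $x=0$ and $\nu(0)=-e$, where $e=e_N$, and we write $B_t=B_t(0)$. Set
$$r=|z|,\qquad\psi=z_N-\rho,\qquad j=\rho-z\cdot\nabla\rho=z\cdot\nabla\psi-\psi,\qquad\omega=\frac{|\psi|}r+|\nabla\psi|.$$
Then $|j|\le r\omega$, and $\omega=O(r)$ near the origin. Equations \eqref{LN} become
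\begin{equation}\label{psi}
\Delta\psi=N\kappa,\qquad\kappa\rho=\partial_N\psi-\tfrac12|\nabla\psi|^2.
\end{equation}
On $M$ we have
\begin{equation}\label{on-M}
\psi=z_N,\qquad\nabla\psi=e+\nu,\qquad j=z\cdot\nu,\qquad1+\nu_N=\tfrac12|\nabla\psi|^2.
\end{equation}
For a half-space, $\omega$, $\kappa$ and $V$ all vanish.

The first step expresses $Q_\gamma$ as a Riesz potential of $\kappa$, up to a quadratic term. Dividing by $\rho^{2\gamma}$, so as to pass from the weight $\rho^a$ to $\rho^{2-a}=\rho^b$, is a known device for degenerate equations (see \cite{STV}).

\begin{lemma}\label{lemma-Green}
The function $W$ satisfies
\begin{equation}\label{equation-W}
-\divergence(\rho^b\nabla W)=\kappa\,\big(a(n-s)-bsV\big)\quad\mbox{in }\Omega.
\end{equation}
With $m_\gamma=2\pi^{n/2}\Gamma(1+\gamma)/\Gamma(s)$, we have
\begin{equation}\label{Green}
m_\gamma W(0)=a(n-s)\int_\Omega\kappa\,r^{-2s}\,dz+bs\int_\Omega V\Big(\frac{2j}{r^2}-\kappa\Big)r^{-2s}\,dz.
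\end{equation}
\end{lemma}

\begin{proof}
Since $\divergence(\rho^a\nabla\rho^{2\gamma})=2\gamma\Delta\rho=-2\gamma N\kappa$, we have
$$\rho^{2\gamma}\divergence(\rho^a\nabla V)=\divergence(\rho^b\nabla W)-2\gamma N\kappa V.$$
Now \eqref{equation-W} follows from $\mathcal LV=E$ and the identity $2\gamma N+a(n-s)=bs$.

Because $2s+2-N=b$, a direct computation gives
\begin{equation}\label{fundamental}
\divergence(\rho^b\nabla r^{-2s})=2bs\,\rho^{2\gamma}\,j\,r^{-2s-2}.
\end{equation}
Apply Green's formula with weight $\rho^b$ to $W$ and $r^{-2s}$ on $\Omega\setminus B_\eps$. By \eqref{W-boundary} there is no contribution from $M$. The contribution from $\partial B_\eps$ is
$$\int_{\Omega\cap\partial B_\eps}\rho^b\big(2s\,\eps^{-2s-1}W+\eps^{-2s}\partial_rW\big)\,d\sigma.$$
The second term is $O(\eps^{1-2\gamma})$. The first tends to $2sW(0)\int_{S^n_+}z_N^b\,d\sigma=m_\gamma W(0)$. This proves \eqref{Green}.
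\end{proof}

Next we have to turn the Riesz potential into the boundary integral \eqref{H}. We use a homogeneous solution of the adjoint of the linearization of \eqref{psi}. For functions of two independent variables $y\ge0$ and $r>0$, put
$$D_0=\partial_y+\frac yr\,\partial_r,\qquad\Delta_0=\partial_{yy}+\frac{2y}r\,\partial_{yr}+\partial_{rr}+\frac nr\,\partial_r.$$
These are the expressions of $\partial_N$ and $\Delta$ when $y=z_N$ and $r=|z|$.

\begin{lemma}\label{lemma-special}
There is a real analytic function $\phi$ on $(-1,\infty)$ such that
$$\eta(y,r)=r^{-2s-1}\phi(y/r),\qquad\Phi(y,r)=r^{-2s}+y\,\eta(y,r)$$
satisfy $\Delta_0\Phi+ND_0\eta=0$, and
\begin{equation}\label{phi0}
\frac{N+1}{2N}\,\phi(0)=\frac{b\sqrt\pi\;\Gamma(\frac N2)\,\Gamma(\frac N2+\gamma)\,\Gamma(\frac N2-\gamma)}{2n\,\Gamma(\frac n2)\,\Gamma(s)\,\Gamma(n-s+1)}.
\end{equation}
\end{lemma}

\begin{proof}
The equation reads $\big(y\Delta_0+(N+2)D_0\big)\eta=-2bs\,r^{-2s-2}$. The operator on the left sends $y^kr^{-2s-1-k}$ to
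$$k(k+N+1)\,y^{k-1}r^{-2s-1-k}-\big((k+N)^2-4\gamma^2\big)\,y^{k+1}r^{-2s-3-k}.$$
So for $\phi(\tau)=\sum_{k\ge0}\phi_k\tau^k$ we need
$$\phi_1=-\frac{2bs}{N+2},\qquad\phi_{k+2}=\frac{(k+N)^2-4\gamma^2}{(k+2)(k+N+3)}\,\phi_k.$$
The coefficient $\phi_0$ is free, and we use it to remove the singularity at $\tau=1$. Take
$$\phi_k=(-1)^k\frac{2bs}{N+2}\,\frac{g_k}{g_1},\qquad
g_k=\frac{\Gamma(\frac{k+N}2+\gamma)\,\Gamma(\frac{k+N}2-\gamma)}{\Gamma(\frac k2+1)\,\Gamma(\frac{k+N+3}2)}.$$
This solves the recursion and gives \eqref{phi0}.

For $A,B>0$, the quotient $\Gamma(\frac k2+A)/\Gamma(\frac k2+B)$ is a polynomial in $k$ times $\Gamma(\frac k2+A)/\Gamma(\frac k2+B+l)$, where $l\in\mathbb N$ is chosen with $B+l>A$. By Euler's Beta integral, the last quotient is the $k$-th moment of a finite measure on $[0,1]$. A product of two moment sequences is again a moment sequence. Hence $g_k=p(k)\int_0^1t^k\,d\mu(t)$ for some polynomial $p$ and finite measure $\mu$, and
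$$\sum_kg_k(-\tau)^k=p(\tau\partial_\tau)\int_0^1\frac{d\mu(t)}{1+t\tau},\qquad|\tau|<1.$$
The right hand side is analytic for all $\tau>-1$, and the differential equation persists by analytic continuation.
\end{proof}

\begin{thm}\label{thm-identity}
Let $\Omega\subset\R^{n+1}$ be a bounded smooth domain for which $s(n-s)$ is not an eigenvalue of $-\Delta_{g^+}$. Then at every $x\in M$,
$$|Q_\gamma(x)-c_{n,\gamma}H_{2\gamma}(x)|\le C\,\mathcal E(x),$$
where $c_{n,\gamma}$ is given by \eqref{constant} and
$$\mathcal E(x)=\int_\Omega\frac{(|V|+\omega)(r|\kappa|+\omega)}{r^{n+1+2\gamma}}\,dz+\int_M\frac{\omega^2}{r^{n+2\gamma}}\,d\sigma.$$
The constant $C$ depends only on $n$, $\gamma$ and an upper bound for $|\nabla\rho|$.
\end{thm}

\begin{proof}
By lemma \ref{lemma-Green},
\begin{equation}\label{step1}
m_\gamma W(0)=a(n-s)\int_\Omega\kappa\,r^{-2s}\,dz+O(\mathcal E).
\end{equation}
Put $\hat\eta(z)=\eta(\rho(z),|z|)$ and $\hat\Phi(z)=\Phi(\rho(z),|z|)$. The chain rule and \eqref{LN} give
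$$\Delta\hat\Phi=\Delta_0\Phi-\kappa\,(2\rho\,\Phi_{yy}+N\Phi_y)-\frac{2j}r\,\Phi_{yr},\qquad
\partial_N\hat\eta=D_0\eta-\eta_y\,\partial_N\psi+\frac\psi r\,\eta_r.$$
Since $\rho/r\le\sup|\nabla\rho|$, lemma \ref{lemma-special} and homogeneity imply
$$|\hat\eta|\le Cr^{-2s-1},\qquad|\Delta\hat\Phi+N\partial_N\hat\eta|\le C(r|\kappa|+\omega)\,r^{-2s-2}.$$
Consider the vector field
$$Z=\hat\Phi\,\nabla\psi-\psi\,\nabla\hat\Phi-N\hat\eta\,\psi\,e.$$
Using both equations in \eqref{psi}, we find
$$\divergence Z=N\kappa\,r^{-2s}-\tfrac N2\,\hat\eta\,|\nabla\psi|^2-\psi\,(\Delta\hat\Phi+N\partial_N\hat\eta).$$
The last two terms have integral $O(\mathcal E)$. The flux of $Z$ through $\Omega\cap\partial B_\eps$ is $O(\eps^{1-2\gamma})$. On $M$, by \eqref{on-M},
\begin{align*}
Z\cdot\nu&=(1+\nu_N)\,r^{-2s}+2s\,z_N(z\cdot\nu)\,r^{-2s-2}+\phi(0)\,z_N(1-N\nu_N)\,r^{-2s-1}\\
&=-(N+1)\,\phi(0)\,z_N\nu_N\,r^{-2s-1}+O(\omega^2r^{-2s}).
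\end{align*}
The divergence theorem therefore yields
\begin{equation}\label{step2}
N\int_\Omega\kappa\,r^{-2s}\,dz=-(N+1)\,\phi(0)\int_Mz_N\nu_N\,r^{-2s-1}\,d\sigma+O(\mathcal E).
\end{equation}

To identify the last integral, note that
$$Y=r^{-2s-1}\Big[z_N\,e+\frac1{2\gamma}\Big(1-(2s+1)\frac{z_N^2}{r^2}\Big)z\Big]$$
is divergence free away from the origin and tangent to $\{z_N=0\}$. Its flux through the upper half of $\partial B_\eps$ is thus independent of $\eps$. That flux is also proportional to $\eps^{-2\gamma}$, so it vanishes. Hence the flux through $\Omega\cap\partial B_\eps$ is $O(\eps^{1-2\gamma})$, and $\int_MY\cdot\nu\,d\sigma=0$. In view of \eqref{H}, this says that
\begin{equation}\label{step3}
-\int_Mz_N\nu_N\,r^{-2s-1}\,d\sigma=\tfrac12H_{2\gamma}(0)+O(\mathcal E).
\end{equation}
Combining \eqref{W-boundary} with \eqref{step1}--\eqref{step3}, we arrive at
$$Q_\gamma(0)=\frac{|d_\gamma|\,a(n-s)}{m_\gamma}\cdot\frac{N+1}{2N}\,\phi(0)\,H_{2\gamma}(0)+O(\mathcal E).$$
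By \eqref{phi0}, the coefficient is $c_{n,\gamma}$.
\end{proof}

\begin{remark}
As $\gamma\to\frac12$, we have $(1-2\gamma)H_{2\gamma}\to|S^{n-1}|\,\kappa$ on $M$, while $c_{n,\gamma}/(1-2\gamma)\to\frac{n-1}{2|S^{n-1}|}$. So $c_{n,\gamma}H_{2\gamma}$ tends to $\frac{n-1}2\kappa$, which is the mean curvature term in \cite[theorem 5.1]{CG}.
\end{remark}

We now show that $\mathcal E$ is of lower order. Let $\Lambda\ge2$. We say that $\Omega$ has \emph{$C^{1,\alpha}$ character at most $\Lambda$} if its diameter is at most $\Lambda$ and, in the coordinates above at each $x\in M$,
$$\Omega\cap B_{1/\Lambda}=\{z_N>\varphi(z')\}\cap B_{1/\Lambda}\quad\mbox{with}\quad[\nabla\varphi]_{C^\alpha}\le\Lambda.$$

\begin{thm}\label{thm-holder}
Let $\gamma<\alpha<1$. Let $\Omega\subset\R^{n+1}$ be a smooth domain with $C^{1,\alpha}$ character at most $\Lambda$. Assume that $s(n-s)$ is at distance at least $1/\Lambda$ from the spectrum of $-\Delta_{g^+}$. Then
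$$\sup_M|Q_\gamma-c_{n,\gamma}H_{2\gamma}|\le C(n,\gamma,\alpha,\Lambda).$$
\end{thm}

\begin{proof}
Decreasing $\alpha$, we may assume $\alpha<2\gamma$. Write $d=\dist(\cdot,M)$. We claim first that, for every choice of the base point,
\begin{equation}\label{rho-estimates}
\omega\le Cr^\alpha,\qquad|\kappa|\le C\rho^{\alpha-1},\qquad\tfrac12d\le\rho\le Cd.
\end{equation}
We use the barrier argument of Han-Shen \cite{HS}. Comparison with inscribed and circumscribed balls gives $\frac12d\le\rho\le\Lambda$. By hypothesis,
$$\{z_N>\Lambda r^{1+\alpha}\}\subset\Omega\subset\{z_N>-\Lambda r^{1+\alpha}\}.$$
Also $r^{1+\alpha}\le t^\alpha(t+r^2/t)$ for all $t>0$. So for small $t$ we have $q_-\le\rho\le q_+$, with $\eps=\Lambda t^\alpha$ in \eqref{barriers}. Evaluating at $r=t$ gives $|\psi|\le Cr^{1+\alpha}$ for small $r$, and hence for all $r$.

Let $z$ be a point with $t=d(z)$ small. Take its nearest boundary point $\bar z$ as the origin, so that $z=te$. In $B_{t/2}(z)$, the difference of the solutions $\rho^{-(n-1)/2}$ and $z_N^{-(n-1)/2}$ of \eqref{semilinear} satisfies a linear equation with potential $O(t^{-2})$. The interior gradient estimate gives $|\nabla\rho(z)+\nu(\bar z)|\le Ct^\alpha$. Away from $M$, interior estimates give $|\nabla\rho|\le C$. Together with \eqref{LN} and the H\"older continuity of $\nu$, this proves \eqref{rho-estimates}. In particular, for $\lambda\in(0,1)$ and $t>0$,
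\begin{equation}\label{measure}
\int_{\Omega\cap B_t}\rho^{\lambda-1}\,dz\le C_\lambda t^{n+\lambda},\qquad\sigma(M\cap B_t)\le Ct^n.
\end{equation}

We claim next that
\begin{equation}\label{V-estimate}
|V|\le C\rho^\alpha.
\end{equation}
The function $\rho^{n-s}V=\rho^sW$ is in $L^2(g^+)$. By \eqref{conjugation}, the operator $-\Delta_{g^+}-s(n-s)$ maps it to $a(n-s)\kappa\rho^{n-s+1}$. The spectral assumption gives
$$\int_\Omega V^2\rho^{-b}\,dz\le C\int_\Omega\kappa^2\rho^a\,dz\le C\int_\Omega\rho^{2(\alpha-\gamma)-1}\,dz\le C.$$
On the other hand, by \eqref{LN} and \eqref{rho-estimates} there is $\rho_0>0$ such that, on $\{\rho<\rho_0\}$,
$$\mathcal L\rho^\alpha=\rho^{a+\alpha-2}\big(\alpha(2\gamma-\alpha)+O(|\kappa|\rho)\big)\ge c\,\rho^{a+\alpha-2},\qquad|\mathcal LV|=|E|\le C\rho^{a+\alpha-2}.$$
The quotient $|V|/\rho^\alpha$ tends to zero at $M$, so it attains its maximum $T$ at an interior point. If $\rho\ge\rho_0$ at that point, then $T\le C$ by the $L^2$ bound and interior estimates. Otherwise one of the functions $T\rho^\alpha\pm V$ has a zero minimum there. Then $\mathcal L(T\rho^\alpha\pm V)\le0$ at that point, which again gives $T\le C$. This proves \eqref{V-estimate}.

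Finally, \eqref{rho-estimates} and \eqref{V-estimate} give
$$\mathcal E\le C\int_\Omega\rho^{\alpha-1}r^{\alpha-2s}\,dz+C\int_Mr^{2\alpha-2s}\,d\sigma.$$
By \eqref{measure}, the region $t/2<r\le t$ contributes at most $Ct^{2(\alpha-\gamma)}$. Summing over dyadic $t\le2\Lambda$ and applying theorem \ref{thm-identity} completes the proof.
\end{proof}

\begin{remark}
By lemma \ref{lemma-mean-convex}, the spectral assumption holds for mean convex domains once $\Lambda\ge\gamma^{-2}$. If $\alpha\le2\gamma$, convex smoothings of the graph $z_N=|z'|^{1+\alpha}$ have bounded $C^{1,\alpha}$ character and $H_{2\gamma}(0)\to\infty$. For $\gamma<\alpha\le2\gamma$ the theorem then gives $Q_\gamma(0)/H_{2\gamma}(0)\to c_{n,\gamma}$. So no other constant can replace $c_{n,\gamma}$.
\end{remark}

\section{The two curvatures on a convex domain}

In this section $\Omega$ is bounded, smooth and convex, and all constants depend only on $n$ and $\gamma$. We write $H=H_{2\gamma}(0)$. Now $\Omega\subset\R^N_+=\{z_N>0\}$, so
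\begin{equation}\label{H-convex}
H=2\int_{\R^N_+\setminus\Omega}r^{-2s-1}\,dz.
\end{equation}
We extend $\rho$ by zero, so that $\psi$ is defined on $\R^N_+$. Then
\begin{equation}\label{signs}
\kappa\ge0,\qquad0\le V\le1,\qquad\partial_N\psi\ge0,\qquad0\le\psi\le z_N,\qquad j\ge0.
\end{equation}
All but the last of these follow from lemma \ref{lemma-mean-convex}. For the last, note that $\lambda\Omega\subset\Omega$ for $0<\lambda<1$. Hence $\lambda\rho(z/\lambda)\le\rho(z)$, and we differentiate at $\lambda=1$.

We will compare both curvatures with
$$J=\int_{\R^N_+}\psi\,r^{-2s-2}\,dz.$$

\begin{lemma}\label{lemma-J}
We have $C^{-1}H\le J\le CH$. Moreover,
\begin{equation}\label{normals}
|\nu+e|\le CHr^{2\gamma}\ \mbox{ on }M,\qquad\int_M|\nu+e|\,r^{-2s}\,d\sigma\le CH.
\end{equation}
\end{lemma}

\begin{proof}
Since $\partial_N\psi\ge\chi_{\R^N_+\setminus\Omega}$, Fubini's theorem gives
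$$J\ge\int_{\R^N_+\setminus\Omega}\int_0^\infty|z+te|^{-2s-2}\,dt\,dz\ge cH.$$

For the upper bounds, put $\beta(t)=\max\{z_N/t:z\in\bar B_t\setminus\Omega\}$, so that $t\beta(t)$ is nondecreasing. Let the maximum be attained at $y$. The cylinder $\{|z'-y'|<t,\ 0<z_N<2y_N\}$ lies in $B_{3t}\cap\R^N_+$ and is symmetric about $y$. By convexity, at least half of it lies outside $\Omega$. Thus $\beta(t)\le Ct^{-N}|(B_{3t}\cap\R^N_+)\setminus\Omega|$, and \eqref{H-convex} gives
\begin{equation}\label{beta}
\beta(t)\le CHt^{2\gamma},\qquad\int_0^\infty\beta(t)\,t^{-1-2\gamma}\,dt\le CH.
\end{equation}

Let $z\in M$ with $\nu(z)\ne-e$, and let $\xi=(\nu+e)/|\nu+e|$. Then $\xi\cdot\nu=\xi\cdot e=\frac12|\nu+e|$. So $z+r\xi\notin\Omega$, which gives $|\nu+e|\le4\beta(2r)$. By convexity $\sigma(M\cap B_t)\le Ct^n$, so \eqref{normals} follows from \eqref{beta} by a dyadic decomposition.

Finally, let
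$$\eps(t)=\sup_{\lambda\ge1}\frac{\beta(\lambda t)}\lambda\le4\sum_{k\ge1}2^{-k}\beta(2^kt).$$
Every $z\notin\Omega$ satisfies $z_N\le\eps(t)(t+|z|^2/t)$. If $\eps(t)<\frac12$, the barrier $q_-$ in \eqref{barriers} shows that $\psi\le2t\eps(t)$ on $\partial B_t\cap\R^N_+$. If $\eps(t)\ge\frac12$, the same bound is trivial. Therefore
$$J\le C\int_0^\infty\eps(t)\,t^{-1-2\gamma}\,dt\le CH\sum_{k\ge1}2^{-k(1-2\gamma)}\le CH.$$
\end{proof}

\begin{thm}\label{thm-convex}
There is a constant $C=C(n,\gamma)$ such that, for every bounded smooth convex domain $\Omega\subset\R^{n+1}$ and every $x\in\partial\Omega$,
$$C^{-1}H_{2\gamma}(x)\le Q_\gamma(x)\le C\,H_{2\gamma}(x).$$
\end{thm}

\begin{proof}
By \eqref{W-boundary}, we have to compare $W(0)$ with $H$.

\emph{Step 1: the upper bound.} From \eqref{Green} and \eqref{signs},
$$W(0)\le C\int_\Omega\kappa\,r^{-2s}\,dz+C\int_\Omega j\,r^{-2s-2}\,dz.$$
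The function $r^2\partial_r(\psi/r)$ equals $j$ in $\Omega$ and vanishes outside. Integrating by parts along rays shows that the second integral equals $2\gamma J$. For the first, Green's formula and \eqref{psi} give
$$N\int_\Omega\kappa\,r^{-2s}\,dz=2bs\int_\Omega\psi\,r^{-2s-2}\,dz+\int_M\Big(\frac{1+\nu_N}{r^{2s}}+2s\,\frac{z_N(z\cdot\nu)}{r^{2s+2}}\Big)d\sigma.$$
Here $1+\nu_N\le|\nu+e|$ and $0\le z_N(z\cdot\nu)\le r\,(z\cdot\nu)$. So lemma \ref{lemma-J} and \eqref{H} yield $W(0)\le CH$.

\emph{Step 2: a lower bound for $\kappa$ in a cone.} Put $\delta(t)=\psi(te)/t$. This function is continuous, it is nondecreasing because $j\ge0$, and it goes from $0$ to $1$. Let $\delta_0\le\frac18$ be a small constant, to be fixed below, and choose $R$ with $\delta(R)=\delta_0$.

Let $t\le R$. Since $|\nabla\rho|\le1$, we have $\rho\ge t/8$ on $B_{3t/4}(te)$. On this ball the nonnegative function $\rho^{-(n-1)/2}-z_N^{-(n-1)/2}$ solves a linear equation with potential $O(t^{-2})$. The Harnack inequality and the gradient estimate give
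\begin{equation}\label{Harnack}
C^{-1}\delta(t)\le\frac\psi t\le C\delta(t),\qquad|\nabla\psi|\le C\delta(t)\qquad\mbox{on }B_{t/2}(te),
\end{equation}
with $C$ independent of $\delta_0$. The inequality $j\ge0$ implies $z_N\partial_N\psi\ge\psi-|z'||\nabla\psi|$. Hence, for a small constant $\theta_0$, we have $\partial_N\psi\ge c\,\delta(t)$ on the cap
$$S_t=\partial B_t\cap B_{\theta_0t}(te).$$
By \eqref{psi} and \eqref{Harnack}, we can now fix $\delta_0$ so small that
\begin{equation}\label{kappa-below}
\kappa\ge c\,\frac{\delta(t)}t\quad\mbox{on }S_t,\qquad0<t\le R.
\end{equation}

We record two more consequences of \eqref{Harnack}. Iterating it gives $\delta(R/4)\ge c$. Also, for $4r\le R$ we have $\psi(z)\le\psi(z+4re)\le Cr\,\delta(4r)$. The bound $\psi\le Cr\,\delta(4r)$ is trivial for $4r>R$, so lemma \ref{lemma-J} gives
\begin{equation}\label{H-delta}
H\le C\int_0^\infty\delta(t)\,t^{-1-2\gamma}\,dt.
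\end{equation}

\emph{Step 3: the lower bound.} The right hand side of \eqref{equation-W} is negative where $V$ is large, so we truncate. Take any $w_0>W(0)$ and let $T=Aw_0$, where $A\ge2$ is a large constant. Let $f$ be smooth, concave and nondecreasing, with $f(w)=w$ for $w\le T/2$ and $f$ constant for $w\ge T$. Put
$$\tilde W=f(W),\qquad R'=\min\Big\{R,\ \Big(\frac{a(n-s)}{2bsT}\Big)^{\frac1{2\gamma}}\Big\}.$$
At points of $\Omega\cap B_{R'}$ where $W<T$, we have $bsV\le\frac12a(n-s)$. So \eqref{equation-W} gives
\begin{equation}\label{truncated}
-\divergence(\rho^b\nabla\tilde W)\ge\tfrac12a(n-s)\,\kappa\,\chi_{\{W\le T/2\}}\quad\mbox{in }\Omega\cap B_{R'}.
\end{equation}
For $t\le R'$, apply Green's formula on $\Omega\cap B_t$ as in lemma \ref{lemma-Green}:
\begin{align*}
m_\gamma W(0)={}&\frac{2s}{t^{2s+1}}\int_{\Omega\cap\partial B_t}\rho^b\,\tilde W\,d\sigma
+\int_{\Omega\cap B_t}\tilde W\divergence(\rho^b\nabla r^{-2s})\,dz\\
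&+\int_{\Omega\cap B_t}(r^{-2s}-t^{-2s})\big(-\divergence(\rho^b\nabla\tilde W)\big)\,dz.
\end{align*}
All three terms are nonnegative, by \eqref{fundamental}, \eqref{signs} and \eqref{truncated}.

The first term shows that the mean of $\tilde W$ over $S_t$ is at most $Cw_0$. Thus we can fix $A$ so that $W\le T/2$ on at least half of $S_t$, for every $t\le R'$. The third term with $t=R'$, together with \eqref{kappa-below} and \eqref{truncated}, then gives
\begin{equation}\label{inner}
\int_0^{R'/2}\delta(t)\,t^{-1-2\gamma}\,dt\le Cw_0.
\end{equation}
The rest of the integral in \eqref{H-delta} is at most $C(R')^{-2\gamma}$. If $R'<R$, this is at most $Cw_0$ by the definition of $R'$. If $R'=R$, it is at most $Cw_0$ by \eqref{inner} and $\delta(R/4)\ge c$. In both cases $H\le Cw_0$, and we let $w_0\to W(0)$.
\end{proof}

Estimates for $H_{2\gamma}$ can now be transferred to $Q_\gamma$.

\begin{cor}
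For bounded smooth convex domains and $x,y\in\partial\Omega$, the following hold with $C=C(n,\gamma)$.
\begin{enumerate}
\item If $\Omega\subset\Omega'$ and $x\in\partial\Omega'$, then $Q_\gamma^{\Omega'}(x)\le C\,Q_\gamma^\Omega(x)$.
\item $Q_\gamma(x)\ge C^{-1}|\Omega|^{-\frac{2\gamma}{n+1}}$.
\item $|\nu(y)-\nu(x)|\le C\,Q_\gamma(x)\,|x-y|^{2\gamma}$.
\end{enumerate}
\end{cor}

\begin{proof}
It is enough to check each statement for $H_{2\gamma}$. The first is clear from \eqref{H-convex}. For the second, restrict the integral in \eqref{H-convex} to the half ball of volume $2|\Omega|$. The third is \eqref{normals}.
\end{proof}

\begin{remark}
Theorem \ref{thm-convex} does not extend to mean convex domains. Take a thin tube with rounded ends around an almost closed circular arc, and let the two ends approach each other. Then $Q_\gamma\ge0$ by lemma \ref{lemma-mean-convex}. But $H_{2\gamma}\to-\infty$ at the tip of each end, because the kernel in \eqref{H} is not integrable over the other end in the limit.
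\end{remark}

\section{The case of a conformal infinity}

Let $(X,g^+)$ be an asymptotically hyperbolic manifold with a smooth compactification, Einstein or not, and let $\hat g$ be a metric in its conformal infinity $M$. Distances $d(x,y)$, balls and volumes now refer to $\hat g$, and constants may depend on $g^+$ and $\hat g$.

Write the Schwartz kernel of $P_\gamma$, away from the diagonal, as $-K(x,y)$. The function $K$ is real and symmetric. For $D\subset M$ we define the perimeter and, when $D$ is smooth, the nonlocal mean curvature at $x\in\partial D$:
$$\Per(D)=\int_D\int_{M\setminus D}K(x,y)\,dy\,dx,\qquad
\mathcal H_D(x)=\mathrm{p.v.}\int_M(\chi_{M\setminus D}-\chi_D)(y)\,K(x,y)\,dy.$$
For $\R^n$, viewed as the boundary of hyperbolic space, $P_\gamma=(-\Delta)^\gamma$ and $K=C_{n,\gamma}|x-y|^{-n-2\gamma}$. We then recover the objects of \cite{CRS}, up to the factor $C_{n,\gamma}$. Denote this Euclidean perimeter by $\Per_0$, and the corresponding curvature of the unit sphere by $\mathbf h$. We will use the sharp isoperimetric inequality (see \cite{FS})
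\begin{equation}\label{isoperimetric}
\Per_0(D)\ge\mathbf c\,|D|^\theta,\qquad\theta=1-\tfrac{2\gamma}n,
\end{equation}
where $\mathbf c$ is the constant that gives equality for balls.

We first read $Q_\gamma$ off the kernel. Let $\ell=C_{n,\gamma}|S^{n-1}|/(2\gamma)$, so that the Euclidean kernel has integral $\ell r^{-2\gamma}$ over $\{|x-y|>r\}$.

\begin{lemma}\label{lemma-kernel}
We have $K=C_{n,\gamma}\,d^{-n-2\gamma}+O(d^{1-n-2\gamma})$. Uniformly in $x$, as $r\to0$,
\begin{equation}\label{tail}
\int_{M\setminus B_r(x)}K(x,y)\,dy=\ell\,r^{-2\gamma}-Q_\gamma(x)+O(r^{1-2\gamma}).
\end{equation}
Consequently, if $D\subset B_r(p)$ and $r$ is small, then
\begin{equation}\label{local}
\Per(D)=\big(1+O(r^2)\big)\Per_0(\exp_p^{-1}D)-\big(Q_\gamma(p)+O(r^{1-2\gamma})\big)|D|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be a radial cutoff on $T_xM$, equal to $1$ near the origin and supported within the injectivity radius. The operator
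$$P'f(x)=(-\Delta)^\gamma\big[\zeta\cdot(f\circ\exp_x)\big](0)$$
is a classical pseudo-differential operator with principal symbol $|\xi|^{2\gamma}$. Its kernel has the stated form. By its definition it satisfies \eqref{tail} exactly for small $r$, with $P'1$ in place of $Q_\gamma$. The difference $P_\gamma-P'$ has order $2\gamma-1\in(-1,0)$, so it is an integral operator with kernel $O(d^{1-n-2\gamma})$. This proves the first two assertions.

For \eqref{local}, fix $x\in D$ and split the integral over $M\setminus D$ at $d(x,y)=2r$. The outer part is given by \eqref{tail}. In the inner part we replace $K$ by $C_{n,\gamma}d^{-n-2\gamma}$, at a cost $O(r^{1-2\gamma})$. We then use normal coordinates at $p$, in which distances and volumes are Euclidean up to factors $1+O(r^2)$. Integrating over $x\in D$ gives \eqref{local}.
\end{proof}

\begin{thm}\label{thm-spheres}
Uniformly in $p\in M$ and $x\in\partial B_r(p)$, as $r\to0$,
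$$\mathcal H_{B_r(p)}(x)=\mathbf h\,r^{-2\gamma}-Q_\gamma(p)+O(r^{1-2\gamma}).$$
\end{thm}

\begin{proof}
Use normal coordinates $y$ at $x$, and let $\xi$ be the coordinate of $p$. On $\{|y|<2r\}$ we may replace $K$ and the volume element by their Euclidean counterparts, with an error $O(r^{1-2\gamma})$. In this region $d(p,y)^2=|y-\xi|^2+O(r^2|y|^2)$. So $B_r(p)$ differs from the Euclidean ball $\{|y-\xi|<r\}$ only where $\big||y-\xi|-r\big|\le Cr|y|^2$. The integral of $|y|^{-n-2\gamma}$ over that set is $O(r^{2-2\gamma})$.

Hence $B_{2r}(x)$ contributes $\mathbf h\,r^{-2\gamma}-\ell(2r)^{-2\gamma}+O(r^{1-2\gamma})$. It remains to add \eqref{tail} at radius $2r$, and to note that $Q_\gamma(x)=Q_\gamma(p)+O(r)$.
\end{proof}

We turn to the isoperimetric profile $I(v)=\inf\{\Per(D):|D|=v\}$. By lemma \ref{lemma-kernel}, $\Per(D)$ is a multiple of the $W^{2\gamma,1}$ seminorm of $\chi_D$, plus a bounded term that is continuous in $L^1$. So the infimum is attained.

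\begin{thm}\label{thm-profile}
As $v\to0$,
$$I(v)=\mathbf c\,v^{1-\frac{2\gamma}n}-v\,\max_MQ_\gamma+O\big(v^{1+\frac{1-2\gamma}n}\big).$$
Moreover, for each minimizer $D$ of small volume $v$ there is a point $p$ such that
$$Q_\gamma(p)\ge\max_MQ_\gamma-Cv^{\frac{1-2\gamma}n},\qquad|D\setminus B_{Cv^{1/n}}(p)|\le Cv^{1+\frac1n}.$$
\end{thm}

\begin{proof}
Write $v=r^n$. The upper bound for $I(v)$ follows from \eqref{local}, applied to a geodesic ball centered at a maximum of $Q_\gamma$. Now let $D$ be a minimizer. Put $L(D',D'')=\int_{D'}\int_{D''}|K|$. For any finite partition $\{D_i\}$ of $D$,
\begin{equation}\label{partition}
\Per(D)\ge\sum_i\Per(D_i)-\sum_{i\ne k}L(D_i,D_k).
\end{equation}
We also need a rough isoperimetric inequality: $\Per(D')\ge c_1|D'|^\theta$ whenever $|D'|$ is small. To see this, note that for $x\in D'$, at least half of the ball about $x$ of volume $2|D'|$ lies outside $D'$. Then use $K\ge c\,d^{-n-2\gamma}-C$ and integrate in $x$. Fix $\eps>0$ with $\mathbf c\,\eps^{1-\theta}\le c_1/8$.

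\emph{Step 1: most of $D$ lies in one small ball.} Let $A$ be large, and let $\{p_i\}$ be a maximal $Ar$-separated set. For $t\in[Ar,2Ar]$ put
$$D_i=\big(D\cap B_t(p_i)\big)\setminus\bigcup_{k<i}B_t(p_k).$$
Two points $x,y$ fall in different pieces only if $t$ lies between $d(x,p_i)$ and $d(y,p_i)$ for some $i$. The balls $B_{2Ar}(p_i)$ have bounded overlap, so this happens for a proportion at most $Cd(x,y)/(Ar)$ of the values of $t$. Hence, for some $t$,
$$\sum_{i\ne k}L(D_i,D_k)\le\frac C{Ar}\int_D\int_Dd^{1-n-2\gamma}\le\frac CA\,v^\theta.$$
By \eqref{isoperimetric}, \eqref{local}, \eqref{partition} and the upper bound for $I(v)$,
$$v\,\big(\max_i|D_i|\big)^{\theta-1}\le\sum_i|D_i|^\theta\le\Big(1+\frac CA+o(1)\Big)v^\theta\quad\mbox{as }v\to0.$$
So we can fix $A$ such that, for small $v$, there is a point $p$ with $|D\setminus B_{2Ar}(p)|\le\eps v$.

\emph{Step 2: cutting off the rest.} This is the usual truncation argument (compare \cite{FFMMM}). Put $m(t)=|D\setminus B_t(p)|$ and $L(t)=L(D\cap B_t(p),D\setminus B_t(p))$. We claim that, for a suitable constant $A'$,
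\begin{equation}\label{good-radius}
L(t)\le\tfrac{c_1}4\,m(t)^\theta\quad\mbox{for some }t\in[2Ar,A'r].
\end{equation}
We have $L(t)\le C\int_{D\setminus B_t(p)}(d(x,p)-t)^{-2\gamma}dx$. So the mean of $L$ over $[t,t+h]$ is at most $Ch^{-2\gamma}m(t)$. If \eqref{good-radius} failed, we would have $m(t+h)^\theta\le Ch^{-2\gamma}m(t)$ throughout the interval. Take $t_0=2Ar$ and $t_{k+1}=t_k+C'(2^{-k}v)^{1/n}$, with $C'$ large, and define $A'$ by $A'r=\lim t_k$. By induction $m(t_k)\le2^{-k}v$. Thus $m(A'r)=0$, and \eqref{good-radius} holds at $t=A'r$, a contradiction.

\emph{Step 3: conclusion.} Take $t$ as in \eqref{good-radius}, and write $m=m(t)\le\eps v$. Apply \eqref{partition} to the two pieces of $D$. Using \eqref{isoperimetric} and \eqref{local} for the inner piece and the rough inequality for the outer one, we get
$$I(v)\ge\mathbf c\,(v-m)^\theta+\tfrac{c_1}2m^\theta-(v-m)\,Q_\gamma(p)-Cvr^{1-2\gamma}.$$
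Now $(v-m)^\theta\ge v^\theta-\eps^{1-\theta}m^\theta$ and $m\le r^{2\gamma}m^\theta$. So for small $v$,
$$I(v)\ge\mathbf c\,v^\theta-v\,Q_\gamma(p)+\tfrac{c_1}4m^\theta-Cvr^{1-2\gamma}.$$
This gives the lower bound for $I(v)$. Comparing it with the upper bound, we obtain $\max Q_\gamma-Q_\gamma(p)\le Cr^{1-2\gamma}$ and $m^\theta\le Cv^\theta r$. The last inequality implies $m\le Cvr$.
\end{proof}

\end{document}
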